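\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Dreg}{\mathcal D_{\rm reg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quasi-1-cocycles without boundary theory]{Quasi-1-cocycles and negatively curved groups without boundary theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Thom on quasi-1-cocycles into the regular representation. An $s$-normal subgroup of a group in $\Dreg$ lies in $\Dreg$, and is neither amenable nor a product of infinite groups. A group boundedly generated by finitely many amenable subgroups has amenable image in every group which carries a proper quasi-1-cocycle into a multiple of its regular representation. An elementary norm estimate takes the place of the boundary theory of bounded cohomology.
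\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This note concerns A.\ Thom's paper \cite{Tho} on the subgroup structure of groups with large quasi-1-cocycles. Its two main results, Theorems 3.4 and 4.3 there, are obtained by viewing first quasi-cohomology as a module over the group von Neumann algebra. A central step is that, for a non-amenable group, every non-zero submodule has positive dimension. This is derived from the description of second bounded cohomology by cocycles on a doubly ergodic amenable boundary, due to Burger--Monod \cite{BM} and Kaimanovich \cite{Kai}. Later work of Chifan--Sinclair--Udrea \cite{CSU} and Bader--Furman--Sauer \cite{BFS} refers back to \cite{Tho} at this point, and we know of no simpler treatment in the literature.

We prove both theorems in full by means of one estimate. On a non-amenable group, a \emph{bounded} quasi-1-cocycle into a multiple of the regular representation is bounded in terms of its defect and its values on a fixed finite set. The proof takes a few lines. It makes the boundary theory unnecessary, as well as the rank density statement that \cite{Tho} uses to change coefficients when passing to a subgroup. The same calculation excludes direct products, for which \cite{Tho} invokes vanishing theorems from \cite{Lue} and \cite{MS}. No theorem about bounded cohomology is used.

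For genuine cocycles the estimate is Guichardet's observation \cite{Gui} that a spectral gap makes the space of coboundaries closed; Peterson--Thom use it in this form in \cite[Corollary 2.4]{PT}. Our contribution is the version with a defect and its use in the two theorems. We keep two ideas from \cite{Tho}: the conjugation and mixing argument of its Lemma 3.3, and the intersection of projections in its Lemma 4.1, which also appears in \cite[Section 7]{PT}. We also need a fact about amenable subgroups that \cite{Tho} uses without proof, and which goes back to Cheeger--Gromov \cite{CG} and \cite{PT}. All three are proved below.

\medskip

Section \ref{tools} contains the estimate and the fact about amenable subgroups. The theorem on $s$-normal subgroups is proved in Section \ref{snormal}, and the one on bounded generation in Section \ref{boundgen}.

\medskip

Groups are discrete and countable. We regard $\ell^2G$ as a bimodule over the group von Neumann algebra $LG$, whose trace is $\tau$. A \emph{multiple} of $\ell^2G$ is a finite or countable direct sum of copies of the left regular representation. If $K\subset G$ is a subgroup, the cosets $Kx$ exhibit every multiple of $\ell^2G$ as a multiple of $\ell^2K$.

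\begin{definition}
A map $c$ from $G$ to a unitary $G$-representation is a \emph{quasi-1-cocycle} if its \emph{defect}
$$D(c)=\sup_{g,h\in G}\|c(gh)-c(g)-gc(h)\|$$
is finite. It is \emph{proper} if it is unbounded on every infinite set. The quasi-1-cocycles $G\to\ell^2G$ modulo the bounded ones form a right $LG$-module $QH^1(G,\ell^2G)$. The group $G$ belongs to $\Dreg$ if this module has non-zero dimension in the sense of L\"uck \cite{Lue}.
\end{definition}

\begin{definition}
A map $c\colon X\to\ell^2G$ is \emph{almost bounded} if for each $\varepsilon>0$ there is a projection $p\in LG$ with $\tau(1-p)<\varepsilon$ such that $x\mapsto c(x)p$ is bounded.
\end{definition}

Dimension theory is needed only to translate the hypothesis and the conclusion of Theorem \ref{main1}. A right $LG$-module has dimension zero if and only if each of its elements is annihilated by projections of trace arbitrarily close to $1$, see \cite[Theorem 2.4]{Sau}. Moreover, $\beta_1^{(2)}(G)=\dim_{LG}H^1(G,\ell^2G)$, see \cite[Theorem 2.2]{PT}. As inner cocycles are bounded, we get:
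\begin{enumerate}
\item[(D1)] $G\in\Dreg$ if and only if some quasi-1-cocycle $G\to\ell^2G$ is not almost bounded.
\item[(D2)] If some 1-cocycle $G\to\ell^2G$ is not almost bounded, then $\beta_1^{(2)}(G)\neq0$.
\end{enumerate}

\section{Bounded and almost bounded quasi-1-cocycles}\label{tools}

\subsection{Non-amenable groups}

Let $c$ be a quasi-1-cocycle. Since $sg=g(g^{-1}sg)$, both $c(s)+sc(g)$ and $c(g)+gc(g^{-1}sg)$ lie within $D(c)$ of $c(sg)$. Hence
\begin{equation}\label{conj}
\|sc(g)-c(g)\|\le\|c(s)\|+\|c(g^{-1}sg)\|+2D(c).
\end{equation}

If $G$ is non-amenable, there is a finite set $S\subset G$ such that every vector $v$ in a multiple of $\ell^2G$ satisfies
\begin{equation}\label{gap}
\max_{s\in S}\|sv-v\|\ge\tfrac43\|v\|.
\end{equation}
Indeed, Kesten's criterion \cite{Kes} gives a finitely supported probability measure $\mu$ on $G$ which acts on $\ell^2G$ with norm less than $1$. After passing to a convolution power, this norm is at most $1/9$. Then
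$$\sum_s\mu(s)\|sv-v\|^2=2\|v\|^2-2\,{\rm Re}\langle\mu v,v\rangle\ge\tfrac{16}9\|v\|^2,$$
and we take for $S$ the support of $\mu$. What matters is that the constant in \eqref{gap} exceeds $1$.

\begin{lemma}\label{estimate}
Let $G$ be non-amenable and let $S$ be as in \eqref{gap}. Every bounded quasi-1-cocycle $c$ from $G$ to a multiple of $\ell^2G$ satisfies
$$\sup_{g\in G}\|c(g)\|\le3\max_{s\in S}\|c(s)\|+6D(c).$$
\end{lemma}
\begin{proof}
Let $M$ be the supremum. By \eqref{conj} and \eqref{gap} with $v=c(g)$,
$$\tfrac43M\le\max_{s\in S}\|c(s)\|+M+2D(c).$$
Since $M$ is finite, we may subtract it from both sides.
\end{proof}

\begin{corollary}\label{closed}
Let $G$ be non-amenable and let $c=(c_1,c_2,\dots)$ be a quasi-1-cocycle from $G$ to a multiple of $\ell^2G$. If each coordinate $c_j$ is almost bounded, then $c$ is bounded.
\end{corollary}
\begin{proof}
Choose projections $p_{j,n}\in LG$ with $\tau(1-p_{j,n})<1/n$ such that $c_jp_{j,n}$ is bounded. For each $N$, the quasi-1-cocycle $(c_jp_{j,n})_{j\le N}$ is bounded and has defect at most $D(c)$. Lemma \ref{estimate} gives
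$$\Bigl(\sum_{j\le N}\|c_j(g)p_{j,n}\|^2\Bigr)^{1/2}\le3\max_{s\in S}\|c(s)\|+6D(c),\qquad g\in G.$$
As $n\to\infty$, the projections $p_{j,n}$ tend strongly to $1$, because $\|\delta_x(1-p)\|^2=\tau(1-p)$ for every $x\in G$ and every projection $p$. Let first $n$ and then $N$ tend to infinity.
\end{proof}

\subsection{Amenable subgroups}

The next lemma is known. After averaging, it amounts to the vanishing of the first $\ell^2$-Betti number of an amenable group, see \cite[Section 2]{PT}. To keep the note self-contained we prove it directly, by the degree one case of the F{\o}lner count in \cite{CG}.

\begin{lemma}\label{amenable}
If $A\subset G$ is an amenable subgroup, then every quasi-1-cocycle $c\colon A\to\ell^2G$ is almost bounded.
\end{lemma}
\begin{proof}
We may assume that $A$ is infinite. Let $b(a)$ be the weak average of $h\mapsto c(ah)-ac(h)$ for a left invariant mean on $A$. Then $\|b(a)-c(a)\|\le D(c)$. Averaging the identity
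$$c(aa'h)-aa'c(h)=\bigl(c(aa'h)-ac(a'h)\bigr)+a\bigl(c(a'h)-a'c(h)\bigr)$$
shows that $b$ is a cocycle. It suffices to prove that $b$ is almost bounded.

Choose weights $w_a>0$ with $\sum_{a\in A}w_a^2(1+\|b(a)\|^2)<\infty$. Let $Z\subset\ell^2(A\times G)$ consist of the square summable families $\tilde z=(w_az(a))_{a\in A}$ with $z\colon A\to\ell^2G$ a cocycle. This is a closed right submodule; let $P$ be the projection onto it. The bounded right module map
$$d\colon\ell^2G\to\ell^2(A\times G),\qquad d\xi=\bigl(w_a(a\xi-\xi)\bigr)_{a\in A},$$
takes values in $Z$, and it is injective because $A$ is infinite. In its polar decomposition $d=u|d|$, the operator $|d|\in LG$ is therefore injective, and $u$ is an isometric right module map into $Z$.

We claim that $u$ maps onto $Z$. Let $E,F\subset A$ be finite and non-empty with $e\in E$, and let $Q$ be the projection onto $\ell^2(E\times F^{-1})$. Every cocycle satisfies $z(a)(f^{-1})=z(fa)(e)-z(f)(e)$. So $Q\tilde z$ is determined by the numbers $z(h)(e)$ with $h\in FE$, and
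$$|F|\sum_{a\in E}\|P\delta_{a,e}\|^2={\rm Tr}(QPQ)\le{\rm rank}(QPQ)\le|FE|.$$
By F{\o}lner's condition, $\inf_F|FE|/|F|=1$. Hence $\sum_{a\in A}\|P\delta_{a,e}\|^2\le1$. On the other hand,
$$\sum_{a\in A}\|u^*\delta_{a,e}\|^2=\sum_{a\in A,\,x\in G}|\langle\delta_{a,x^{-1}},u\delta_e\rangle|^2=\|u\delta_e\|^2=1.$$
Thus the projection $P-uu^*$ kills every $\delta_{a,e}$. It commutes with right translations, so it is zero, as claimed.

Write $\tilde b=u\eta$ and let $\varepsilon>0$. For small $t>0$, the spectral projection $q=\chi_{[0,t)}(|d|)$ has trace less than $\varepsilon$. The left and right supports of a vector in $\ell^2G$ have the same trace, by polar decomposition of affiliated operators \cite[Chapter IX]{Tak}. Applied to $q\eta$, this yields a projection $p\in LG$ with $\tau(1-p)<\varepsilon$ and $q\eta p=0$. Since $|d|$ is invertible on $(1-q)\ell^2G$, we have $\eta p=|d|\xi$ for some $\xi\in\ell^2G$. Therefore $\tilde bp=d\xi$, that is, $b(a)p=a\xi-\xi$ for all $a\in A$. So $bp$ is bounded.
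\end{proof}

\section{Restrictions on infinite $s$-normal subgroups}\label{snormal}

\begin{definition}
A subgroup $K\subset G$ is \emph{$s$-normal} if $K\cap gKg^{-1}$ is infinite for every $g\in G$.
\end{definition}

The following lemma and its proof are Thom's \cite[Lemma 3.3]{Tho}.

\begin{lemma}\label{mixing}
Let $K\subset G$ be $s$-normal. A quasi-1-cocycle $c\colon G\to\ell^2G$ which is bounded on $K$ is bounded on $G$.
\end{lemma}
\begin{proof}
Let $M$ be a bound on $K$ and fix $g\in G$. For $s\in K\cap gKg^{-1}$, the right side of \eqref{conj} is at most $2M+2D(c)$. As $s$ tends to infinity in this set, $\langle sc(g),c(g)\rangle\to0$, so the left side tends to $\sqrt2\,\|c(g)\|$.
\end{proof}

We can now prove the first main result, \cite[Theorem 3.4]{Tho}.

\begin{theorem}\label{main1}
Let $G\in\Dreg$ and let $K\subset G$ be an infinite $s$-normal subgroup. Then $K\in\Dreg$, and
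$$\beta_1^{(2)}(K)\ne0\qquad\mbox{or}\qquad H^2_b(K,\ell^2K)\ne0.$$
Moreover, $K$ is not amenable and is not a product of two infinite groups.
\end{theorem}
\begin{proof}
By (D1), there is a quasi-1-cocycle $c\colon G\to\ell^2G$ which is not almost bounded. Lemma \ref{mixing}, applied to the quasi-1-cocycles $cp$, shows that $c|_K$ is not almost bounded either. So $K$ is non-amenable by Lemma \ref{amenable}. Now view $\ell^2G$ as a multiple of $\ell^2K$. Since $c|_K$ is unbounded, Corollary \ref{closed} provides a coordinate $c_j\colon K\to\ell^2K$ which is not almost bounded. By (D1), $K\in\Dreg$.

If $H^2_b(K,\ell^2K)=0$, then the coboundary of $c_j$, a bounded 2-cocycle, is also the coboundary of a bounded map $f\colon K\to\ell^2K$. The cocycle $c_j-f$ is not almost bounded, so $\beta_1^{(2)}(K)\neq0$ by (D2).

Finally, suppose that $K=K_1\times K_2$ with both factors infinite. Both are $s$-normal in $K\in\Dreg$, so $K_1$ is non-amenable by the first paragraph. Choose $S\subset K_1$ as in \eqref{gap}. Every $g\in K_2$ commutes with $S$, so \eqref{conj} gives
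$$\tfrac43\|c_j(g)\|\le2\max_{s\in S}\|c_j(s)\|+2D(c_j).$$
Thus $c_j$ is bounded on $K_2$, and by Lemma \ref{mixing} on $K$. This is a contradiction.
\end{proof}

\begin{remark}
The last paragraph is an instance of Popa's spectral gap principle for commuting subgroups \cite{Pop}. For other uses of spectral gap with quasi-1-cocycles, see \cite{CSU}.
\end{remark}

\section{Bounded generation and amenable images}\label{boundgen}

A group is \emph{boundedly generated} by a finite family of subgroups if there is $k$ such that each element is a product of at most $k$ elements of their union. Listing the subgroups with repetitions, we can then write the group as a product set $A_1A_2\cdots A_m$. We first recover \cite[Lemma 4.1]{Tho}.

\begin{lemma}\label{bounded}
Let $\Gamma$ be non-amenable and boundedly generated by finitely many amenable subgroups. Every quasi-1-cocycle $c$ from $\Gamma$ to a multiple of $\ell^2\Gamma$ is bounded.
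\end{lemma}
\begin{proof}
Write $\Gamma=A_1\cdots A_m$ with each $A_i$ amenable. Fix a coordinate $c_j$ and $\varepsilon>0$. Lemma \ref{amenable} gives projections $p_i\in L\Gamma$ with $\tau(1-p_i)<\varepsilon/m$ such that $c_jp_i$ is bounded on $A_i$. Their infimum $p$ satisfies $\tau(1-p)\le\sum_i\tau(1-p_i)<\varepsilon$, and for $a_i\in A_i$ we have
$$\|c_j(a_1\cdots a_m)p\|\le\sum_{i=1}^m\|c_j(a_i)p_i\|+(m-1)D(c).$$
So every $c_j$ is almost bounded, and Corollary \ref{closed} applies.
\end{proof}

The second main result, \cite[Theorem 4.3]{Tho}, follows.

\begin{theorem}\label{main2}
Suppose that $G$ admits a proper quasi-1-cocycle into $\ell^2G^{\oplus\infty}$, and that $H$ is boundedly generated by finitely many amenable subgroups. Then the image of every homomorphism $H\to G$ is amenable.
\end{theorem}
\begin{proof}
The image $\Gamma$ is again boundedly generated by finitely many amenable subgroups, and $\ell^2G^{\oplus\infty}$ is a multiple of $\ell^2\Gamma$. If $\Gamma$ were non-amenable, the given quasi-1-cocycle would be bounded on $\Gamma$ by Lemma \ref{bounded}. By properness $\Gamma$ would be finite, which is absurd.
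\end{proof}

\begin{remark}
If $H$ also has property (T), then the image is an amenable group with property (T), and so it is finite. This is \cite[Corollary 4.5]{Tho}.
\end{remark}

\end{document}
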